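\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\begin{document}

\title{Rigidity of polyhedral metrics with prescribed face volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Smith asked whether a Euclidean simplex is determined by the volumes of its faces of codimension two, and Connelly asked whether at least its volume is. Without a restriction on the shape, both answers are known to be negative. We prove that both answers are positive for simplices without obtuse dihedral angles in every dimension $n\geq 3$, and that the bound $\pi/2$ is optimal for $n\geq 4$. More generally, such simplices are determined by the volumes of their $k$-faces for any one $k$ with $1\leq k\leq n-2$. We also prove global rigidity theorems for the areas of triangles in all three constant curvature geometries, including a class of triangulated $3$-manifolds, and for the face volumes of spherical simplices of large dimension. As a consequence, we obtain an explicit domain on which the action of area Regge calculus is single-valued, and we find the signature of its Hessian there.
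\end{abstract}

\maketitle

\section{Introduction}
An $n$-simplex has as many faces of codimension two as it has edges. Smith asked whether the volumes of these faces determine a Euclidean simplex, and Connelly asked whether they determine its volume; see Mohar-Rivin \cite{MR} for both questions. The same inversion problem underlies area Regge calculus \cite{BRW, ADH}, in which these volumes replace the edge lengths as variables. Without further hypotheses the answers are negative, as shown by an example of Tuckey reported in \cite{BRW} and by the examples of McMullen \cite{Mc} and Mohar-Rivin \cite{MR}. The remaining problem is to find a natural class of simplices in which uniqueness holds.

Mohar-Rivin \cite{MR} proved local uniqueness near the regular simplex. Lew-Nevo-Peled-Raz \cite{LNPR} and Cruickshank-Jackson-Tanigawa \cite{CJT} proved local rigidity theorems for the $k$-volumes of generic configurations. Frankl-Maehara \cite{FM} studied Euclidean simplices with given areas of $2$-faces. As far as we know, global uniqueness on an explicit class of shapes has not been proved for faces of dimension $k\geq 3$. In this paper, we answer the questions of Smith and Connelly for nonobtuse simplices of all dimensions, and we obtain related results in curved geometries.

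\subsection{Polyhedral manifolds, face volumes and the rigidity results}
Let $M$ be a compact connected manifold of dimension $n\geq 3$, possibly with boundary, and let $\mathcal{T}$ be a simplicial triangulation of $M$ with edge set $E$. A single $n$-simplex is allowed. The $k$-dimensional simplices of $\mathcal{T}$ are called its $k$-faces.

\begin{definition}
A Euclidean, hyperbolic or spherical \emph{polyhedral metric} on $(M,\mathcal{T})$ is a function $l:E\rightarrow \mathbb{R}_{>0}$ whose restriction to each simplex gives the edge lengths of a nondegenerate simplex in the respective background geometry.
\end{definition}

\begin{definition}
A simplex is \emph{nonobtuse} if its dihedral angles are at most $\pi/2$, and \emph{acute} if they are less than $\pi/2$. A triangle is \emph{centered} if each of its angles is at most the sum of the other two. An edge of $\mathcal{T}$ is \emph{even} if the graph of its link is bipartite, and \emph{odd} otherwise.
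\end{definition}

A Euclidean triangle is centered exactly when it is nonobtuse, and a nonobtuse spherical triangle is centered. If $n\geq 4$, the link of every edge contains a triangle, so all edges are odd. If $n=3$, an interior edge is even exactly when it lies in an even number of tetrahedra.

\begin{theorem}\label{main}
Let $l$ and $l'$ be polyhedral metrics on $(M,\mathcal{T})$ in the same background geometry. Suppose that every $k$-face has the same volume for $l$ and $l'$. Then $l=l'$ in each of the following cases.
\begin{description}
\item[(a)] The geometry is Euclidean, $1\leq k\leq n-2$, and all $(k+2)$-faces are nonobtuse for both metrics.
\item[(b)] The geometry is Euclidean, hyperbolic or spherical, $k=2$, all triangles are centered for both metrics, and every triangle has at most one even edge. The last condition is automatic for $n\geq 4$.
\item[(c)] The geometry is Euclidean or spherical, $k\geq 2$, $n+1\geq \binom{4k-4}{2k-2}$, and all $k$-faces are nonobtuse for both metrics.
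\end{description}
\end{theorem}

The faces of a nonobtuse Euclidean simplex are nonobtuse (Lemma \ref{faces}). Hence part (a) has the following consequence, whose case $k=n-2$ answers the questions of Smith and Connelly in the nonobtuse class.

\begin{corollary}\label{simplex}
Let $1\leq k\leq n-2$. Two nonobtuse Euclidean $n$-simplices whose corresponding $k$-faces have equal volumes are congruent.
\end{corollary}

The range of $k$ is the largest possible, since for $k\geq n-1$ there are fewer $k$-faces than edges. The next theorem shows that the angle bound cannot be increased, and that a combinatorial condition is needed in dimension three.

\begin{theorem}\label{sharp}
Let $\epsilon>0$.
\begin{description}
\item[(a)] For every $n\geq 4$, the $n$-simplex carries two different Euclidean metrics with the same volumes of $(n-2)$-faces and with all dihedral angles less than $\pi/2+\epsilon$.
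\item[(b)] For $2\leq k<n$, there are two Euclidean $n$-simplices of different volumes whose corresponding $k$-faces have equal volumes and have all dihedral angles less than $\pi/2+\epsilon$.
\item[(c)] The barycentric subdivision of any triangulated $3$-manifold carries a nonconstant continuous family of Euclidean polyhedral metrics with acute triangles of constant areas.
\end{description}
\end{theorem}

\begin{remark}
For a single Euclidean simplex and $k=2$, the closest earlier work is \cite{FM}, which shows in particular that equal areas force regularity when $n\geq 4$. We claim no novelty for this special case of Theorem \ref{main}. Our contribution concerns $k\geq 3$, which includes Smith's question in all dimensions $n\geq 5$, together with the curved geometries and the $3$-manifolds. For $n=3$, part (b) applies to the boundaries of the $4$-simplex and the $600$-cell. It also applies to tetrahedrally close-packed triangulations \cite{ESU} of closed manifolds, in which the edges have valence $5$ or $6$ and no triangle has two edges of valence $6$.
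\end{remark}

\subsection{Relationships with area Regge calculus}
For a Euclidean simplex with vertices $v_0,\dots,v_n$, let $V_{ij}$ be the volume of the $(n-2)$-face that omits $v_i$ and $v_j$, and let $\theta_{ij}$ be the dihedral angle at this face. Up to sign and linear terms, the simplex contributes
\begin{equation}\label{action}
S=\sum_{i<j}V_{ij}\theta_{ij}
\end{equation}
to the Regge action. Area Regge calculus regards $S$ as a function of $V=(V_{ij})$, which requires the choice of a branch. See \cite{BRW, ADH}, and see Asante-Brysiewicz \cite{AB} for a numerical study of the branches when $n=4$.

\begin{theorem}\label{regge}
Let $\mathcal{A}$ be the space of acute Euclidean $n$-simplices with $n\geq 4$, or the space of Euclidean $4$-simplices with acute $2$-faces.
\begin{description}
\item[(a)] The map $V$ is a real analytic diffeomorphism from $\mathcal{A}$ onto a contractible open cone in $\mathbb{R}^{n(n+1)/2}$.
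\item[(b)] On this cone, $\partial S/\partial V_{ij}=\theta_{ij}$. At every point, the Hessian of $S$ has $(n+1)(n-2)/2$ positive eigenvalues, $n$ negative eigenvalues and one zero eigenvalue.
\end{description}
\end{theorem}

\subsection{Basic ideas of the proof of Theorem \ref{main}}
For part (a), we parameterize a simplex by the weights of its cotangent Laplacian, using Fiedler's correspondence between simplices and weighted graphs \cite{F}. In these coordinates, the nonobtuse simplices form a convex set, and each $V_{ij}^2$ is a quadratic polynomial. If a quadratic map takes the same value at two points, then their difference is in the kernel of its differential at the midpoint. This is the observation behind Wang's theorem on the Jacobian conjecture in degree two \cite{W}. The main step is to exclude such kernel vectors. We do this by comparing two expressions for the change of the weights away from an extremal facet.

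For part (b), a trigonometric identity valid in all three geometries turns the equality of areas into a sign condition on the edges. As in Cauchy's rigidity theorem, the rest is combinatorial: a nontrivial solution would give a bipartition of the link of an odd edge. Part (c) combines a monotonicity property of the volume with Ramsey's theorem.

\subsection{The organization of the paper}
Section \ref{euclidean} contains the proof of Theorem \ref{main} (a) and a consequence for graph Laplacians. Parts (b) and (c) are proved in Section \ref{curved}. The examples for Theorem \ref{sharp} are given in Section \ref{examples}, and Theorem \ref{regge} is proved in Section \ref{area regge}. Section \ref{open} lists the cases that we do not settle.

\section{Nonobtuse Euclidean simplices}\label{euclidean}
\subsection{Admissible space of weights on a simplex}
Let $\sigma\subset\mathbb{R}^n$ be a simplex with vertices $v_0,\dots,v_n$ and volume $|\sigma|$. Let $\sigma_i$ be the facet opposite to $v_i$, and let $g_i$ be the gradient of the $i$-th barycentric coordinate. The vector $g_i$ is an inner normal of $\sigma_i$, and $1/|g_i|$ is the corresponding height. Up to a factor, the only linear relation among these vectors is $\sum_i g_i=0$. For $i\neq j$, set
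\begin{equation}\label{weights}
w_{ij}=-|\sigma|\langle g_i,g_j\rangle,\qquad a_i=\sum_{j\neq i}w_{ij}=|\sigma|\,|g_i|^2>0.
\end{equation}
Then
\begin{equation}\label{cosine}
\cos\theta_{ij}=\frac{w_{ij}}{\sqrt{a_ia_j}}.
\end{equation}
For any symmetric system of real weights $w=(w_{ij})$, let $L(w)$ be the matrix with off-diagonal entries $-w_{ij}$ and zero row sums. Its quadratic form is $\sum_{i<j}w_{ij}(x_i-x_j)^2$. The \emph{admissible space}
$$
\Omega=\{w\in\mathbb{R}^{n(n+1)/2}\mid L(w)\text{ is positive semi-definite of rank }n\}
$$
is an open convex cone. It contains every nonnegative $w$ whose support is a connected graph on $\{0,\dots,n\}$.

Apart from the normalization by $|\sigma|$, the next two lemmas are classical \cite{F}. We include the short proofs.

\begin{lemma}\label{coordinates}
For $n\geq 3$, the map from the edge lengths to $w$ is a real analytic diffeomorphism from the space of Euclidean $n$-simplices onto $\Omega$. The nonobtuse simplices correspond to the nonnegative vectors in $\Omega$. The acute simplices correspond to the whole open positive orthant.
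\end{lemma}
\begin{proof}
Set $c_{ij}=-\langle g_i,g_j\rangle$. Then $L(c)$ is the Gram matrix of $g_0,\dots,g_n$, so $c\in\Omega$. Conversely, for $c\in\Omega$, the matrix $L(c)$ is the Gram matrix of vectors $g_0,\dots,g_n$ that span $\mathbb{R}^n$ and have sum zero. They are the barycentric gradients of the simplex for which $v_1-v_0,\dots,v_n-v_0$ is the basis dual to $g_1,\dots,g_n$. Dual bases have inverse Gram matrices. Therefore, $c$ is a global analytic coordinate system with range $\Omega$.

The volume $\nu(c)$ is positive, analytic and homogeneous of degree $-n/2$ in $c$. Hence the map $w=\nu(c)c$ has the analytic inverse $c=\nu(w)^{2/(n-2)}w$. The last two assertions follow from (\ref{cosine}).
\end{proof}

\begin{lemma}\label{faces}
Every face of a nonobtuse Euclidean simplex is nonobtuse. For every Euclidean $n$-simplex,
\begin{equation}\label{quadratic}
V_{ij}^2=n^2(n-1)^2\,m_{ij}(w),\qquad\text{where}\quad m_{ij}(w)=a_ia_j-w_{ij}^2.
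\end{equation}
\end{lemma}
\begin{proof}
The barycentric gradients of $\sigma_i$ are the projections $\hat g_j=g_j-\langle g_j,g_i\rangle g_i/|g_i|^2$ with $j\neq i$. For distinct $i,j,p$, they satisfy
\begin{equation}\label{schur}
-|\sigma|\langle \hat g_j,\hat g_p\rangle=w_{jp}+\frac{w_{ij}w_{ip}}{a_i},\qquad
|\sigma|\,|\hat g_j|^2=a_j-\frac{w_{ij}^2}{a_i}.
\end{equation}
By the first formula, the facets of a nonobtuse simplex are nonobtuse. The first assertion follows by induction. Applying the formula for the volume of a pyramid twice gives
$$
V_{ij}=(n-1)|\sigma_i|\,|\hat g_j|=n(n-1)|\sigma|\,|g_i|\,|\hat g_j|.
$$
Squaring this and using (\ref{weights}) and (\ref{schur}), we get (\ref{quadratic}).
\end{proof}

\subsection{Nondegeneracy of the Jacobian matrix}
Each $a_i$ is linear in $w$, so $m=(m_{ij})$ is a homogeneous quadratic map. For $w\in\Omega$ and a symmetric system $d=(d_{ij})$, set
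\begin{equation}\label{tau}
\tau_i=\frac{1}{a_i}\sum_{j\neq i}d_{ij}.
\end{equation}
The differential of $m$ at $w$ is
\begin{equation}\label{differential}
(Dm_w(d))_{ij}=a_ia_j(\tau_i+\tau_j)-2w_{ij}d_{ij}.
\end{equation}
It can be singular when some weights vanish, as we will see in Section \ref{examples}. This is the reason for the condition on the support of $d$ in the following result.

\begin{theorem}\label{jacobian}
Let $n\geq 4$, and let $w\in\Omega$ be nonnegative. Suppose that $Dm_w(d)=0$ and that $d_{ij}=0$ whenever $w_{ij}=0$. Then $d=0$.
\end{theorem}
\begin{proof}
By (\ref{differential}),
\begin{equation}\label{kernel}
2w_{ij}d_{ij}=a_ia_j(\tau_i+\tau_j)\qquad\text{for all } i\neq j.
\end{equation}
It follows that $d_{ij}$ and $\tau_i+\tau_j$ have the same sign, and that
\begin{equation}\label{lower}
2|d_{ij}|\geq \max\{a_i,a_j\}\,|\tau_i+\tau_j|.
\end{equation}
Indeed, if $w_{ij}=0$, then both quantities vanish. If $w_{ij}>0$, we use (\ref{kernel}) and $w_{ij}\leq\min\{a_i,a_j\}$.

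In particular, $\tau=0$ implies $d=0$. Suppose that $\tau\neq 0$. After relabeling the vertices and multiplying $d$ by a nonzero constant, we have $\tau_0=1$ and $|\tau_j|\leq 1$ for all $j$. In the rest of the proof, the indices $i,j$ range over $\{1,\dots,n\}$. Set
$$
x_j=1+\tau_j\in[0,2],\qquad P=\sum_j a_j(2-x_j)\geq 0.
$$

\textbf{Step 1: the signs of the $d_{ij}$.}
Since $\tau_0+\tau_j=x_j\geq 0$, we have $d_{0j}\geq 0$. By (\ref{tau}) and (\ref{lower}),
$$
2a_0=\sum_j 2d_{0j}\geq a_0\sum_j x_j.
$$
Hence
\begin{equation}\label{sum x}
\sum_j x_j\leq 2.
\end{equation}
For $i\neq j$, this gives $\tau_i+\tau_j=x_i+x_j-2\leq 0$, and so $d_{ij}\leq 0$.

\textbf{Step 2: an identity.}
The definitions of $\tau_j$ and $a_j$, together with $\sum_jd_{0j}=a_0=\sum_jw_{0j}$, give
$$
\sum_j a_j\tau_j=a_0+2\sum_{i<j}d_{ij},\qquad \sum_j a_j=a_0+2\sum_{i<j}w_{ij}.
$$
Subtract the first equation from the second. Since $1-\tau_j=2-x_j$, Step 1 yields
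\begin{equation}\label{identity}
P=2\sum_{i<j}w_{ij}+2\sum_{i<j}|d_{ij}|.
\end{equation}

\textbf{Step 3: an estimate.}
By (\ref{sum x}), $\sum_{i\neq j}x_i\leq 2-x_j$ for each $j$. Therefore, (\ref{lower}) gives
\begin{equation}\label{estimate}
\begin{aligned}
2\sum_{i<j}|d_{ij}|
&\geq \sum_{i<j}\frac{a_i+a_j}{2}\,(2-x_i-x_j)\\
&=\frac12\sum_j a_j\Big[(n-1)(2-x_j)-\sum_{i\neq j}x_i\Big]
\geq \frac{n-2}{2}\,P\geq P.
\end{aligned}
\end{equation}
Comparing (\ref{identity}) and (\ref{estimate}), we find that $w_{ij}=0$ for all $1\leq i<j\leq n$. By (\ref{kernel}), $x_i+x_j=2$ for all these pairs. Then $x_1+x_2+x_3+x_4=4$, contrary to (\ref{sum x}).
\end{proof}

\subsection{Rigidity of nonobtuse Euclidean simplices}
\begin{theorem}\label{codim two}
For $n\geq 4$, two nonobtuse Euclidean $n$-simplices with the same $V_{ij}$ have the same edge lengths.
\end{theorem}
\begin{proof}
Let $w^+$ and $w^-$ be their weights. Set $w=(w^++w^-)/2$ and $d=(w^+-w^-)/2$. Then $w$ is a nonnegative vector in $\Omega$. If $w_{ij}=0$, then $w^+_{ij}=w^-_{ij}=0$, and so $d_{ij}=0$. Since $m$ is quadratic, (\ref{quadratic}) gives
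$$
0=m(w+d)-m(w-d)=2Dm_w(d).
$$
By Theorem \ref{jacobian}, $w^+=w^-$. Now apply Lemma \ref{coordinates}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (a)]
For $k=1$, there is nothing to prove. For $k\geq 2$, Theorem \ref{codim two} shows that $l$ and $l'$ agree on every $(k+2)$-face. Every edge lies in such a face, because $k+2\leq n$.
\end{proof}

Corollary \ref{simplex} can also be stated in terms of graphs.

\begin{corollary}
Let $2\leq r\leq N-2$. Among the connected graphs with positive edge weights on a given set of $N$ vertices, each one is determined by the principal minors of order $r$ of its Laplacian.
\end{corollary}
\begin{proof}
Set $n=N-1$ and $k=n-r$. As in Lemma \ref{coordinates}, the Laplacian is the Gram matrix of the barycentric gradients of a nonobtuse $n$-simplex $\sigma$. Let $I$ be a set of $r$ vertices, and let $\sigma_I$ be the $k$-face that omits them. Iterating the projection in Lemma \ref{faces} shows that the principal minor indexed by $I$ is $\big(k!\,|\sigma_I|/(n!\,|\sigma|)\big)^2$.

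Thus two graphs with the same minors give simplices with proportional $k$-volumes. By Corollary \ref{simplex}, these simplices are similar, so the Laplacians are proportional. Since the minors are equal and positive, the factor is $1$.
\end{proof}

\section{Polyhedral metrics in constant curvature geometries}\label{curved}
\subsection{Centered triangles with equal areas}
Let $\kappa\in\{0,-1,1\}$ be the curvature of the background geometry. Consider a triangle $\{ijp\}$ with angles $\alpha_i,\alpha_j,\alpha_p$ and area $A$. Set
$$
t_{ij}=\begin{cases} l_{ij}/2, & \kappa=0,\\ \tanh(l_{ij}/2), & \kappa=-1,\\ \tan(l_{ij}/2), & \kappa=1,\end{cases}
\qquad
s(A)=\begin{cases} A/2, & \kappa=0,\\ \sin(A/2), & \kappa=\pm1,\end{cases}
$$
and
$$
\varphi_i=\frac{\pi+\alpha_i-\alpha_j-\alpha_p}{2}\in(0,\pi).
$$
The triangle is centered exactly when $\varphi_i,\varphi_j,\varphi_p\leq\pi/2$.

\begin{lemma}\label{trigonometry}
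In each of the three geometries,
\begin{equation}\label{triangle identities}
\varphi_i+\varphi_j+\varphi_p=\pi-\frac{\kappa A}{2},\qquad t_{ij}t_{ip}\sin\varphi_i=s(A).
\end{equation}
\end{lemma}
\begin{proof}
The first identity follows from $\alpha_i+\alpha_j+\alpha_p=\pi+\kappa A$. If $\kappa=0$, then $\varphi_i=\alpha_i$, and the second identity is the usual area formula. If $\kappa=\pm1$, set $\beta=(\alpha_i+\alpha_j+\alpha_p)/2$. The half-side formula of spherical and hyperbolic trigonometry is
$$
t_{jp}^2=\frac{-\kappa\cos\beta\,\cos(\beta-\alpha_i)}{\cos(\beta-\alpha_j)\cos(\beta-\alpha_p)}
=\frac{s(A)\sin\varphi_i}{\sin\varphi_j\sin\varphi_p}.
$$
The product of the corresponding formulas for $t_{ij}^2$ and $t_{ip}^2$ is $t_{ij}^2t_{ip}^2=s(A)^2/\sin^2\varphi_i$. All factors are positive, so the lemma follows.
\end{proof}

\begin{definition}
For a function $u:E\rightarrow\mathbb{R}$, the \emph{corner sums} of a triangle $\{ijp\}$ are
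$$u_{ij}+u_{ip},\qquad u_{ij}+u_{jp},\qquad u_{ip}+u_{jp}.$$
We call $u$ \emph{balanced} if the corner sums of each triangle either all vanish, or include both a positive and a negative number.
\end{definition}

\begin{lemma}\label{balanced}
Suppose that all triangles are centered for $l$ and $l'$, and that each triangle has the same area for both metrics. Then $u_{ij}=\ln(t'_{ij}/t_{ij})$ is balanced.
\end{lemma}
\begin{proof}
In a triangle $\{ijp\}$, the second identity in (\ref{triangle identities}) gives
$$
u_{ij}+u_{ip}=\ln\sin\varphi_i-\ln\sin\varphi_i'.
$$
The sine is strictly increasing on $(0,\pi/2]$, so this corner sum has the sign of $\varphi_i-\varphi_i'$. By the first identity in (\ref{triangle identities}), the three differences $\varphi_i-\varphi_i'$ have sum zero.
\end{proof}

\subsection{Rigidity with respect to the areas of triangles}
\begin{theorem}\label{sign theorem}
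If every triangle of $\mathcal{T}$ has at most one even edge, then every balanced function $u$ is zero.
\end{theorem}
\begin{proof}
\textbf{Step 1: if $u$ vanishes on the edges of one triangle, then $u=0$.}
Suppose that the values of $u$ on a triangle are $0,x,y$. Its corner sums are $x$, $y$ and $x+y$. Hence
\begin{equation}\label{zero edge}
x=y=0\quad\text{or}\quad xy<0.
\end{equation}
Let $u$ vanish on $\{ijp\}$, and let $\{ijpq\}$ be a tetrahedron. Any two of the numbers $u_{iq},u_{jq},u_{pq}$ satisfy (\ref{zero edge}). Three numbers cannot have pairwise opposite signs, so all three vanish. By (\ref{zero edge}) again, if $u$ vanishes on two edges of a triangle, then it vanishes on the third. Thus $u$ vanishes on every $n$-simplex containing $\{ijp\}$.

Any two $n$-simplices of $\mathcal{T}$ are joined by a chain in which consecutive simplices share a facet. Since $n\geq 3$, this facet contains a triangle. Therefore, $u=0$.

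Suppose from now on that $u\neq 0$. By Step 1, every triangle has a positive and a negative corner sum. Among the odd edges, choose an edge $\{ij\}$ on which $|u|$ is smallest. Replacing $u$ by $-u$ if necessary, we assume that $u_{ij}=\mu\geq 0$.

\textbf{Step 2: for every vertex $p$ in the link of $\{ij\}$,}
\begin{equation}\label{separation}
\min\{u_{ip},u_{jp}\}\leq-\mu<\max\{u_{ip},u_{jp}\}.
\end{equation}
Denote the maximum by $x$ and the minimum by $y$. The triangle $\{ijp\}$ has a negative corner sum, so $y<0$. Its largest corner sum is then $x+\mu$, and its smallest is $y+\min\{x,\mu\}$. Hence
$$
x>-\mu,\qquad y<-\min\{x,\mu\}.
$$
If $x\geq\mu$, this proves (\ref{separation}). If $x<\mu$, then $|x|<\mu$, so the edge with value $x$ is even. The edge with value $y$ is then odd, and $|y|\geq\mu$. Since $y<0$, we again get (\ref{separation}).

\textbf{Step 3: the link of $\{ij\}$ is bipartite.}
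By (\ref{separation}), the vertices $p$ of the link fall into two classes, given by $u_{jp}<u_{ip}$ and by $u_{ip}<u_{jp}$. Suppose that two adjacent vertices $p,q$ are in the same class. By the symmetry between $i$ and $j$, we may assume that
$$
u_{jp},\,u_{jq}\leq-\mu,\qquad u_{ip},\,u_{iq}>-\mu.
$$
The triangle $\{jpq\}$ has a positive corner sum, which forces $u_{pq}>\mu$. Hence
$$u_{pq}+u_{ip}>0,\qquad u_{pq}+u_{iq}>0.$$
At least one of the edges $\{ip\},\{iq\}$ of the triangle $\{ipq\}$ is odd, say $\{ip\}$. From $|u_{ip}|\geq\mu$ and $u_{ip}>-\mu$, we get $u_{ip}\geq\mu$, and so $u_{ip}+u_{iq}>0$. Thus $\{ipq\}$ has no negative corner sum, which is impossible.

The two classes therefore form a bipartition of the link. This contradicts the fact that $\{ij\}$ is odd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (b)]
By Lemma \ref{balanced} and Theorem \ref{sign theorem}, $t_{ij}=t'_{ij}$ on every edge. Since $t_{ij}$ is strictly increasing in $l_{ij}$, we have $l=l'$.
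\end{proof}

\subsection{Rigidity with respect to face volumes in large dimension}
We need the following monotonicity property. Its Euclidean case is well known.

\begin{lemma}\label{monotone}
Let $\sigma$ be a nonobtuse Euclidean or spherical $k$-simplex. Let $\sigma'$ be a $k$-simplex in the same geometry with $l'_{ij}\leq l_{ij}$ for all edges. Then $|\sigma'|\leq|\sigma|$, and equality holds only if $l'=l$.
\end{lemma}
\begin{proof}
In the Euclidean case, let $T$ be the linear part of the affine map from $\sigma$ to $\sigma'$. Set $c_{ij}=-\langle g_i,g_j\rangle\geq 0$. Since $T=\sum_i v_i'g_i^{T}$ and $\sum_i g_i=0$, we have
$$
\operatorname{tr}(T^TT)=\sum_{i,j}\langle g_i,g_j\rangle\langle v_i',v_j'\rangle=\sum_{i<j}c_{ij}(l'_{ij})^2\leq\sum_{i<j}c_{ij}l_{ij}^2=k.
$$
The last equality is the same computation for the identity map. By the inequality of arithmetic and geometric means, $|\det T|\leq 1$, with equality only if $T$ is orthogonal.

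In the spherical case, the vertices are unit vectors in $\mathbb{R}^{k+1}$ with Gram matrices $G$ and $G'$. Let $T$ be the linear map with $Tv_i=v_i'$. The matrix $G'-G$ has nonnegative entries and zero diagonal. The matrix $G^{-1}$ is the Gram matrix of the dual basis, which consists of inner normals of $\sigma$, so its off-diagonal entries are nonpositive. Therefore,
$$\operatorname{tr}(T^TT)=\operatorname{tr}(G^{-1}G')\leq k+1.$$
Again $|\det T|\leq 1$, with equality only if $T$ is orthogonal. Every $x\in\sigma$ is a nonnegative combination of the $v_i$, so $|Tx|\geq|x|=1$. The change of variables $x\mapsto Tx/|Tx|$ gives
$$
|\sigma'|=\int_\sigma\frac{|\det T|}{|Tx|^{k+1}}\,dx\leq|\det T|\,|\sigma|,
$$
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (c)]
It suffices to consider one $n$-simplex. Set $u=l'-l$. Since the $k$-faces are nonobtuse for both metrics, Lemma \ref{monotone} gives the following property.
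\begin{itemize}
\item[$(*)$] If $u\geq 0$ on all edges of a $k$-face, or $u\leq 0$ on all of them, then $u=0$ on this face.
\end{itemize}
Color each edge according to whether $u\leq 0$ or $u>0$. By the Erd\H{o}s-Szekeres bound \cite{ES}, every two-coloring of the edges of a complete graph on at least $\binom{2s-2}{s-1}$ vertices contains a monochromatic complete graph on $s$ vertices. We obtain a monochromatic set $U$ of $2k-1\geq k+1$ vertices. By $(*)$, $u$ vanishes on all edges within $U$.

Let $p\notin U$. Among the $2k-1$ edges from $p$ to $U$, there are $k$ with $u\geq 0$ or $k$ with $u\leq 0$. They span a $k$-face, so $u$ vanishes on them by $(*)$. Any other edge from $p$ to $U$, together with $k-1$ of these edges, spans a $k$-face on which $u$ has at most one nonzero value. By $(*)$, this value is zero as well.

Finally, let $p,q\notin U$. Applying $(*)$ to the face spanned by $p$, $q$ and $k-1$ vertices of $U$ gives $u_{pq}=0$.
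\end{proof}

\section{Optimality of the hypotheses}\label{examples}
\begin{proof}[Proof of Theorem \ref{sharp} (a)]
Define $w(t)$ by
$$
w_{01}=w_{23}=t,\qquad w_{12}=w_{03}=-t,
$$
with fixed positive values on all other pairs. Since $n\geq 4$, the support of $w(0)$ is connected through the vertex $4$. Thus $w(0)\in\Omega$ gives a nonobtuse simplex. For small $t>0$, the vectors $w(t)$ and $w(-t)$ are distinct points of $\Omega$, and all their dihedral angles are less than $\pi/2+\epsilon$. The sums $a_i$ do not depend on $t$, so $m(w(t))=m(w(-t))$. The assertion follows from Lemma \ref{coordinates} and (\ref{quadratic}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp} (b)]
We use the family underlying Tuckey's example \cite{BRW}; see also \cite{MR}. Let $l_{01}^2=x$, and let all other edges have length $1$.

In an $r$-face containing $\{01\}$, the vertices $v_0$ and $v_1$ project to the center of the opposite regular $(r-2)$-face. Their distance $\rho_r$ to this center satisfies $\rho_r^2=r/(2r-2)$. Hence the $r$-face is nondegenerate exactly when $0<x<4\rho_r^2$, and its volume is a constant multiple of $\sqrt{x(4\rho_r^2-x)}$.

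Take $x_\pm=2\rho_k^2\pm\delta$ with $\delta>0$ small. Both values give $n$-simplices, because $2\rho_k^2\leq 2<4\rho_n^2$. Since $x_++x_-=4\rho_k^2\neq 4\rho_n^2$, these simplices have the same $k$-volumes and different $n$-volumes.

It remains to check that the $k$-faces are nonobtuse for $\delta=0$. Those not containing $\{01\}$ are regular. In a $k$-face containing $\{01\}$, the dihedral angle $\theta_{01}$ is $\pi/2$, so $w_{01}=0$. By symmetry, the weights $w_{0j}$ and $w_{1j}$ with $j\geq 2$ have a common value $b$, and $a_0=(k-1)b>0$. The facet opposite to $v_0$ is regular, so (\ref{schur}) gives $w_{jp}+b/(k-1)=b$ for distinct $j,p\geq 2$. Thus all weights are nonnegative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp} (c)]
Label each vertex of the barycentric subdivision by the dimension of the corresponding simplex. Every tetrahedron then has the labels $0,1,2,3$. Give length $x$ to the edges labeled $01$ or $23$, length $y$ to those labeled $02$ or $13$, and length $z$ to those labeled $03$ or $12$. Every triangle has sides $x,y,z$. For $(x,y,z)$ near $(1,1,1)$, this is a polyhedral metric with acute triangles. Fixing the common area leaves a two-parameter family.
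\end{proof}

\section{Relationships of face volumes and area Regge calculus}\label{area regge}
\subsection{Face volumes as global coordinates}
\begin{proof}[Proof of Theorem \ref{regge} (a)]
In the coordinates $w$, the acute $n$-simplices form the open positive orthant. On this orthant, $V$ is analytic by (\ref{quadratic}). It has invertible differential by Theorem \ref{jacobian}, and it is injective by Theorem \ref{codim two}.

The $4$-simplices with acute triangles form an open convex cone in the squared edge lengths. Indeed, the Gram matrix of the edges at a vertex is linear in these variables, and acuteness of the triangles is a system of strict linear inequalities. On this cone, $V$ is analytic, and it is injective by Theorem \ref{main} (b). Suppose that a variation $\dot l$ preserves all areas to first order, and set $u_{ij}=\dot l_{ij}/l_{ij}$. Differentiating (\ref{triangle identities}) gives
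$$
u_{ij}+u_{ip}=-\dot\alpha_i\cot\alpha_i,\qquad \dot\alpha_i+\dot\alpha_j+\dot\alpha_p=0.
$$
The cotangents are positive, so $u$ is balanced. By Theorem \ref{sign theorem}, $u=0$. Hence the differential of $V$ is invertible.

In both cases, $V$ is a homogeneous analytic diffeomorphism from a convex open cone onto its image.
\end{proof}

\subsection{Signature of the Hessian of the action}
We show that the Hessian has constant rank on a connected space and then compute it at one convenient point. This device is used by Xu \cite{X} for the Jacobian of the inner angles of a triangle.

\begin{proof}[Proof of Theorem \ref{regge} (b)]
Consider a variation $\dot w=d$, with $\tau$ defined by (\ref{tau}). Set $C=n(n-1)$. By (\ref{cosine}) and (\ref{quadratic}), $V_{ij}=C\sqrt{a_ia_j}\sin\theta_{ij}$. Differentiating (\ref{cosine}) therefore gives
\begin{equation}\label{angle variation}
V_{ij}\dot\theta_{ij}=-\frac{C}{2}\big(2d_{ij}-w_{ij}(\tau_i+\tau_j)\big).
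\end{equation}
Both $\sum_{i<j}2d_{ij}$ and $\sum_{i<j}w_{ij}(\tau_i+\tau_j)$ equal $\sum_i a_i\tau_i$. Summing (\ref{angle variation}), we obtain the Schl\"afli formula $\sum_{i<j}V_{ij}\dot\theta_{ij}=0$. By (\ref{action}) and part (a), $\partial S/\partial V_{ij}=\theta_{ij}$.

The kernel of the Hessian thus consists of the variations with $\dot\theta=0$. By (\ref{angle variation}), these satisfy $2d_{ij}=w_{ij}(\tau_i+\tau_j)$. Summing over $j$ gives $L(w)\tau=0$. Hence $\tau$ is constant, and $d$ is a multiple of $w$. Conversely, scaling preserves the angles. The kernel is therefore one-dimensional at every point. Since $\mathcal{A}$ is connected, the signature is constant.

At the regular simplex $w\equiv 1$, we have $a_i=n$ and $m_{ij}=n^2-1$. By (\ref{quadratic}), (\ref{differential}) and (\ref{angle variation}), the Hessian form is
$$
\sum_{i<j}\dot V_{ij}\dot\theta_{ij}
=\frac{C}{4(n^2-1)}\sum_{i<j}\big(2d_{ij}-n^2(\tau_i+\tau_j)\big)\big(2d_{ij}-\tau_i-\tau_j\big).
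$$
It is positive definite on the subspace $\tau=0$, whose dimension is at least $(n+1)(n-2)/2$. On the $n$-dimensional subspace given by $d_{ij}=y_i+y_j$ with $\sum_i y_i=0$, we have $\tau_i=(n-1)y_i/n$. There the sum on the right equals
$$
\big(2-n(n-1)\big)\,\frac{n+1}{n}\sum_{i<j}d_{ij}^2,
$$
which is negative definite. Since $(n+1)(n-2)/2+n+1=n(n+1)/2$, this determines the signature.
\end{proof}

\section{Open problems}\label{open}
\subsection{Nonobtuse simplices in curved geometries}
For spherical simplices and $k\geq 3$, Theorem \ref{main} applies only when $n$ is large compared with $k$. For hyperbolic simplices, it applies only to $k=2$, and a nonobtuse hyperbolic triangle need not be centered. We know of no curved analogue of the quadratic formula (\ref{quadratic}).

\begin{problem}
Does Corollary \ref{simplex} hold for spherical simplices and for compact hyperbolic simplices?
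\end{problem}

\subsection{The optimal dimension for nonobtuse faces}
Let $n(k)$ be the least $n$ such that any two Euclidean $n$-simplices with nonobtuse $k$-faces and equal corresponding $k$-volumes have the same edge lengths. By Theorem \ref{main} and a dimension count, $n(2)=4$ and
$$k+2\leq n(k)<\binom{4k-4}{2k-2}\qquad\text{for } k\geq 2.$$

\begin{problem}
Is $n(k)$ bounded by a linear function of $k$?
\end{problem}

\end{document}
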